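# Edges first: a short proof of Yagasaki's extension theorem for polyhedra in surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yagasaki proved that nearby embeddings of a compact polyhedron in a surface differ by an ambient homeomorphism that depends continuously on the embedding. We give a short proof from textbook facts about Jordan curves. We straighten the edges before the vertices, and open each edge into a Jordan curve with the map $z+1/z$. The proof needs no PL structure on the surface.

## 1. Introduction

Let $M$ be a metrizable surface, possibly noncompact, nonorientable or with boundary. Throughout, *fix* means fix pointwise, and spaces of maps have the compact-open topology.

For $K\subset X\subset M$, let $\mathcal E_K(X,M)^*$ be the space of embeddings $g:X\to M$ that fix $K$ and are *proper*, meaning $g^{-1}(\partial M)=X\cap\partial M$. Let $\mathcal H_A(M)$ be the group of homeomorphisms of $M$ that fix $A$, and $\mathcal H_A(M)_0$ its identity component.

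**Theorem.** *Let $X\subset M$ be homeomorphic to a finite simplicial complex in which $K$ and $X\cap\partial M$ are subcomplexes. For every $f\in\mathcal E_K(X,M)^*$ and every neighborhood $U$ of $f(X)$, there are a neighborhood $\mathcal U$ of $f$ in $\mathcal E_K(X,M)^*$ and a continuous map*
$$\varphi:\mathcal U\to\mathcal H_{K\cup(M\setminus U)}(M)_0$$
*such that $\varphi(g)f=g$ for all $g\in\mathcal U$, and $\varphi(f)=\mathrm{id}_M$.*

When $M$ is PL and $K\subset X$ are compact subpolyhedra, this is the main theorem of Yagasaki [Y1, Theorem 1.1].

### Previous work

Extension results for circles in an annulus and for proper arcs in a disc were obtained by conformal mapping in the study of homeomorphism groups of surfaces; see Hamstrom–Dyer [HD] and Luke–Mason [LM]. For general polyhedra, the only proof I know is that of [Y1], on which later work such as [Y2] relies.

That proof first straightens the star of each vertex, a tree lying in the interior of a disc. It uses:

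1. uniformization of the doubly connected complement of the tree, with its prime end correspondence;
2. length estimates proving that the modulus and the uniformizing map depend continuously on the tree;
3. a separate proof that the induced map on prime ends depends continuously on the embedding;
4. a taming theorem [E], to make $f$ piecewise linear;
5. the Luke–Mason theorem that the homeomorphism group of a compact surface is an ANR, to reach the identity component.

### What is new

The proof below uses none of these five ingredients.

- We straighten the middle of each edge first. Each vertex star is then pinned to the boundary of a disc and cuts it into Jordan domains. Trees lying freely in a disc never occur, apart from single arcs.
- A single arc lifts under $z+1/z$ to a Jordan curve. So the only continuity statement needed from complex analysis is the classical one for Jordan domains, which we prove.
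- The same constructions, applied to one embedding, supply all the tameness needed.
- Each homeomorphism we construct is supported in a disc and has an explicit isotopy to the identity fixing $K$.

The individual tools are classical. The convergence statement in the proof of Lemma 1 is Radó's theorem ([R], [P, Theorem 2.11]), and our argument for it follows Douglas's compactness method [D]. Lemmas 1 and 3 are variants of known results (see [LM] and [Y1, Lemma 2.1]). Opening an arc with $z+1/z$ is a standard device in function theory; see for example [CJV]. The contribution here is Lemma 2 and the order of construction in Section 3.

### Facts assumed

Besides basic real and complex analysis, path lifting, invariance of domain and the no-retraction theorem, we use the following.

**Jordan curve theorem** [N]. A Jordan curve in $\mathbb C$ has two complementary components and is the boundary of each. Its winding number is $\pm1$ about inside points and $0$ about outside points.

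**Crosscut theorem** [N, Ch. V]. Suppose an arc in a closed Jordan domain meets the boundary exactly in its two endpoints. Then it divides the domain into two closed Jordan domains that meet exactly in the arc. Each is bounded by the arc and one of the two boundary arcs between its endpoints.

**Riemann–Carathéodory theorem** [P, Theorem 2.6]. Let $\mathbb D$ be the open unit disc and $\Omega\ni0$ a Jordan domain. There is a unique conformal map $F$ of $\mathbb D$ onto $\Omega$ with $F(0)=0$ and $F'(0)>0$. It extends to a homeomorphism $\overline{\mathbb D}\to\overline\Omega$.

## 2. Circles, arcs and stars in the plane

Let $\mathcal L$ be the space of embeddings $\gamma:S^1\to\mathbb C\setminus\{0\}$ with winding number $1$ about $0$. Let $\Omega_\gamma$ be the inside of $\gamma$.

**Lemma 1 (circles).** *Every $\gamma\in\mathcal L$ extends to a homeomorphism $E_\gamma:\overline{\mathbb D}\to\overline{\Omega_\gamma}$ of the form*
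$$E_\gamma(z)=z\,q_\gamma(z),\qquad q_\gamma(0)>0.$$
*For $\gamma$ near any given element of $\mathcal L$, we can choose $q_\gamma(z)$ jointly continuous in $(\gamma,z)$. Near $\gamma=\mathrm{id}$ we can also arrange $E_{\mathrm{id}}=\mathrm{id}$.*

*Proof.* Let $F_\gamma:\overline{\mathbb D}\to\overline{\Omega_\gamma}$ be the normalized Riemann map. We first show that it depends continuously on $\gamma$. Given $\gamma_n\to\gamma$, it suffices to find a subsequence of $F_n=F_{\gamma_n}$ converging uniformly to $F_\gamma$.

Write
$$b_n(t)=F_n(e^{it})=\gamma_n(e^{i\theta_n(t)}),$$
where $\theta_n$ is increasing, $\theta_n(t+2\pi)=\theta_n(t)+2\pi$ and $0\le\theta_n(0)<2\pi$. By Helly's selection theorem we may assume that $\theta_n$ converges pointwise to a nondecreasing function $\theta$. Then $b_n\to b:=\gamma(e^{i\theta})$ pointwise and boundedly.

If $F_n=\sum c_kz^k$, Parseval's identity, first in $t$ and then in $s$, gives
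$$\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\frac{|b_n(t+s)-b_n(t)|^2}{|e^{is}-1|^2}\,dt\,ds=4\pi^2\sum_k k|c_k|^2=4\pi\operatorname{area}(\Omega_{\gamma_n}).$$
These areas are bounded, so by Fatou's lemma the same integral for $b$ is finite. A jump in $b$ would make the inner integral at least a constant times $1/|s|$ for small $s$. Hence $b(t-)=b(t+)$ for all $t$.

Since $\gamma$ is injective, a jump of $\theta$ must therefore have size $2\pi$. But then $b$ would be a nonzero constant almost everywhere, whereas
$$\int_{-\pi}^{\pi} b=\lim\int_{-\pi}^{\pi} b_n=\lim 2\pi F_n(0)=0.$$
So $\theta$ is continuous, and the monotone functions $\theta_n$ converge to it uniformly. Thus $b_n\to b$ uniformly. By the maximum principle, $F_n$ converges uniformly on $\overline{\mathbb D}$ to a map $F$, holomorphic in $\mathbb D$.

The loops $b$ and $\gamma$ are homotopic in $\gamma(S^1)$. By the argument principle, $F|_{\mathbb D}$ takes each value in $\Omega_\gamma$ once and no value outside $\overline{\Omega_\gamma}$. Being open, it takes no value on the curve either. It is therefore a conformal map onto $\Omega_\gamma$, and it inherits the normalization of the $F_n$. So $F=F_\gamma$, as required.

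It follows that the circle homeomorphism $F_\gamma^{-1}\gamma$ is continuous in $\gamma$. Indeed, if $\gamma_n\to\gamma$ and $z_n\to z$, any limit point $w$ of $F_{\gamma_n}^{-1}\gamma_n(z_n)$ satisfies $F_\gamma(w)=\gamma(z)$. Write
$$F_\gamma^{-1}\gamma(e^{it})=e^{i(t+u_\gamma(t))}$$
with $u_\gamma$ continuous and $2\pi$-periodic. Locally we can choose $u_\gamma$ continuously in $\gamma$, with $u_{\mathrm{id}}=0$. Set
$$E_\gamma(re^{it})=F_\gamma\big(re^{i(t+r u_\gamma(t))}\big).$$
For $0\le r\le1$ the function $t+ru_\gamma(t)$ is strictly increasing, so $E_\gamma$ is a homeomorphism extending $\gamma$. By the maximum principle, $F_\gamma(z)/z$ is jointly continuous in $(\gamma,z)$, with value $F_\gamma'(0)>0$ at $z=0$. The same then holds for $E_\gamma(z)/z$. ∎

After translations and reflections, Lemma 1 includes the Schoenflies theorem: a homeomorphism between Jordan curves extends to their closed insides.

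**Lemma 2 (arcs).** *Let $a\subset\mathbb C$ be any arc. There is an arbitrarily small closed disc neighborhood $B$ of $a$ with the following property. Every embedding $g:a\to\mathbb C$ that fixes the endpoints and is close to the inclusion extends to a homeomorphism $h_g$ of $B$ fixing $\partial B$. The map $g\mapsto h_g$ is continuous and sends the inclusion to the identity.*

*Proof.* Let $I=[-2,2]$ and $J(z)=z+1/z$. On the Riemann sphere, $J$ is a double cover with fibers $\{z,1/z\}$, branched only over $J(\pm1)=\pm2$. It maps $S^1$ onto $I$, and maps $\mathbb D$ bijectively onto the complement of $I$.

*Opening an arc.* Let $g:I\to\mathbb C$ be any embedding that fixes $\pm2$. Lift the path $g(2\cos t)$, $0<t<\pi$, through $J$ to a path $\gamma(e^{it})$. It extends continuously by $\gamma(\pm1)=\pm1$. Put $\gamma(\bar z)=1/\gamma(z)$. This defines a loop with
$$J\gamma=gJ\ \text{ on }S^1,\qquad \gamma(S^1)=J^{-1}(g(I)).$$
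The loop is injective, since it maps each fiber of $J|_{S^1}$ bijectively onto the corresponding fiber of $J$.

Along its two halves, $\arg\gamma$ changes by the same odd multiple of $\pi$. So its winding number about $0$ is odd, hence $\pm1$. Replacing $\gamma$ by the other lift $1/\gamma$ if necessary, we get $\gamma\in\mathcal L$.

This $\gamma$ depends continuously on $g$. Indeed, if $g_n\to g$, choose the lifts with $\gamma_n(i)\to\gamma(i)$. They converge to $\gamma$ uniformly: away from $\pm1$ by path lifting, and near $\pm1$ because $J^{-1}(\pm2)$ is a single point. So they eventually lie in $\mathcal L$.

*Extension to the plane.* The involution $1/z$ preserves the curve $\gamma(S^1)$ and exchanges $0$ and $\infty$, so it exchanges the two sides of the curve. Hence $J$ maps $\Omega_\gamma$ bijectively onto the complement of $g(I)$ in the sphere. The formula
$$H_g(J(z))=J(E_\gamma(z)),\qquad z\in\overline{\mathbb D},$$
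therefore defines a bijection $H_g$ of the sphere that extends $g$ and fixes $\infty$. It is a homeomorphism because $J|_{\overline{\mathbb D}}$ is a quotient map.

For $g$ near the inclusion, Lemma 1 makes $H_g$ continuous in $g$, and the inclusion gives the identity. Moreover,
$$\frac{H_g(w)}{w}=\frac{1+E_\gamma(z)^2}{q_\gamma(z)(1+z^2)},\qquad w=J(z).$$
At $z=0$ the right side is jointly continuous and positive. Consequently,
$$g_n\to g,\quad w_n\to\infty\quad\Longrightarrow\quad H_{g_n}(w_n)/w_n\ \text{ has a finite positive limit.}\tag{1}$$

*Extension to a small disc.* By an affine change of coordinates, let $a$ have endpoints $\pm2$. The construction above, applied to a parametrization of $a$, gives a homeomorphism of $\mathbb C$ carrying $I$ to $a$. So we may assume $a=I$.

Let $B$ be a thin solid ellipse with foci $\pm2$. Stretch each ray from $0$ to obtain a homeomorphism $\rho:\operatorname{int}B\to\mathbb C$ that fixes $I$. Put
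$$h_g=\rho^{-1}H_{\rho g}\,\rho\ \text{ on }\operatorname{int}B,\qquad h_g=\mathrm{id}\ \text{ on }\partial B.$$
Interior points $x_n$ tend to $x\in\partial B$ exactly when $\rho(x_n)\to\infty$ with limiting direction $x/|x|$. So (1) shows that $h_g(x)$ is jointly continuous in $(g,x)$, including at $\partial B$. Each $h_g$ is a bijection of $B$ extending $g$, which proves the lemma. ∎

In the next lemma, either $D=\overline{\mathbb D}$ and $S$ is a finite union of at least two radii, or $D$ is the closed upper half-disc and $S$ is a finite union of radii that includes both real ones. In both cases $S$ divides $D$ into closed sectors.

**Lemma 3 (pinned stars).** *Every embedding $g:S\cup\partial D\to D$ that fixes $\partial D$ extends to a homeomorphism $h_g$ of $D$. For $g$ near the inclusion, $h_g$ can be chosen continuous in $g$ and equal to the identity on every sector whose boundary $g$ fixes.*

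*Proof.* Insert the images of the radii not in $\partial D$ one at a time, starting with two at once if $D=\overline{\mathbb D}$. Each insertion is a crosscut of the existing piece that contains its outer endpoint. These endpoints are fixed by $g$. So the crosscut theorem shows that $g(S)$ divides $D$ into the closed Jordan domains bounded by the curves $g(\partial\Sigma)$, one for each sector $\Sigma$. Extend $g$ over each sector by the Schoenflies theorem.

For the second assertion, treat each sector $\Sigma$ as follows. Translate an interior point of $\Sigma$ to $0$ and parametrize $\partial\Sigma$ by some $\beta\in\mathcal L$. For $g$ near the inclusion, use the extension $E_{g\beta}E_\beta^{-1}$. ∎

We also use the **Alexander trick** [A]. Let $h$ be a homeomorphism of the unit disc or half-disc $D$ that fixes $\partial D$, and extend it to $\mathbb C$ by the identity. Then
$$h_0=\mathrm{id},\qquad h_t(z)=t\,h(z/t)\quad(0<t\le1)$$
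is an isotopy of $D$ fixing $\partial D$. It fixes $0$ if $h$ does, and it fixes every radius that $h$ fixes.

## 3. Proof of the theorem

Replace $X$ by $f(X)$ and $g$ by $gf^{-1}$. Our hypotheses are purely topological, so they still hold. Thus we may assume that $f$ is the inclusion $\iota$. Shrink $U$ so that it is open with compact closure. Let $G$ be the path component of the identity in the topological group $\mathcal H_{K\cup(M\setminus U)}(M)$.

For compact sets $K\subset Z\subset Z'\subset X$, write $Z\rightsquigarrow Z'$ if there is a continuous map $g\mapsto h_g\in G$, defined near $\iota$ in $\mathcal E_Z(X,M)^*$, such that
$$h_\iota=\mathrm{id},\qquad h_g=g\ \text{ on }Z'.$$
This relation is transitive. If $h$ and $h'$ establish $Z\rightsquigarrow Z'$ and $Z'\rightsquigarrow Z''$, then $g'=h_g^{-1}g$ fixes $Z'$, and $h_gh'_{g'}$ establishes $Z\rightsquigarrow Z''$. We must prove $K\rightsquigarrow X$.

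### Discs at the vertices

Subdivide $X$ at least once, so finely that each edge lies in a chart homeomorphic to the plane or the closed half-plane. Let $\Gamma$ be the $1$-skeleton. Call a vertex a *junction* if it lies on $\partial M$ or on at least two edges. Because of the subdivision, each edge has a junction at one end at least.

We claim that the junctions $v$ have disjoint neighborhoods $D_v\subset U$ with coordinates in which:

- $v=0$, and $D_v$ is the unit disc, or the upper half-disc if $v\in\partial M$;
- in the latter case, $D_v\cap\partial M$ is the real diameter;
- $\Gamma\cap D_v$ consists of $v$ and one radius for each edge at $v$.

To see this, take a small round disc or half-disc about $v$ in a chart, containing no other vertex. Follow each edge from $v$ until it first meets the round part of the boundary. Lemma 3 gives new coordinates in which these initial arcs are radii. The closure of the rest of $\Gamma$ misses $v$, so a smaller concentric disc or half-disc, rescaled, proves the claim.

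By invariance of domain, each open triangle of $X$ is open and closed in $M\setminus\Gamma$. So the interior of each sector of $D_v$ lies in one triangle or misses $X$. It follows that
$$K\cap D_v\ \text{ is empty, is }\{v\},\text{ or is a union of radii.}\tag{2}$$

For each edge $e$ contained in neither $K$ nor $\partial M$, define a closed arc $a_e\subset e$ by deleting, at each end $v$ that is a junction, the part $|z|<\frac12$ of its radius in $D_v$. The arcs $a_e$ are pairwise disjoint and miss $\partial M$. Each meets $K$ in at most one point. Such a point is an end of $e$ lying on no other edge, so it is isolated in $K$.

### Enlarging the fixed set

Start with $Z=K$ and add the following pieces one at a time. At each stage, $Z$ is the union so far, and $g$ is close to $\iota$ and fixes $Z$. We define $h_g$ on a disc in $U$ and extend it by the identity. In every case the construction is continuous in $g$ and gives $h_\iota=\mathrm{id}$.

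**Step 1: the vertices and the endpoints of the arcs $a_e$.** Let $p\notin Z$ be such a point. Take a coordinate unit disc or half-disc in $U\setminus Z$ centered at $p$, and put
$$h_g(z)=z+(1-|z|)\,g(p).$$
This is a homeomorphism when $|g(p)|<1$. In the half-disc case, $g(p)$ is real because $g$ is proper. Replacing $g(p)$ by $t\,g(p)$ shows that $h_g\in G$.

**Step 2: the edges in $\partial M$.** Let $e\not\subset Z$ be such an edge, viewed as a real interval in a half-plane chart. Since $g$ is proper, is close to $\iota$ and fixes the ends of $e$, it restricts to an increasing homeomorphism of $e$. For small $\varepsilon>0$, the disc
$$\{x+iy:\ x\in e,\ 0\le y\le\varepsilon\operatorname{dist}(x,Z)\}$$
lies in $U$ and meets $Z$ only at the ends of $e$. Here distance is measured in the chart.

Identify this disc with a triangle with base $e$, and let $h_g$ be the cone of $g|_e$ from the apex. It fixes the other two sides. Coning $(1-t)\,\mathrm{id}+t\,g|_e$ shows that $h_g\in G$.

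**Step 3: the arcs $a_e$.** The arc $a_e$ meets $Z$ only in its endpoints, which are isolated in $Z$. Apply Lemma 2 in a chart, with $B\subset U\setminus\partial M$ so small that it meets $Z$ only in these endpoints. This gives $h_g$.

The set $K\cap B$ is at most one interior point of $B$, and $h_g$ fixes it. The Alexander trick, centered at this point if there is one, shows that $h_g\in G$.

**Step 4: the stars $\Gamma\cap D_v$.** Now $g$ fixes $X\cap\partial M$ and the outer half of every radius in $\Gamma\cap D_v$. Being close to $\iota$, it maps the inner halves into the part $|z|<1$ of $D_v$. Being proper, it sends no interior point of $M$ to $\partial M$. Hence $g|_{\Gamma\cap D_v}$ and the identity of $\partial D_v$ together form an embedding
$$(\Gamma\cap D_v)\cup\partial D_v\to D_v.$$
Let $h_g$ be its extension from Lemma 3.

This map agrees with $g$ on $\Gamma\cap D_v$. It also fixes every sector contained in $K$, since $g$ fixes the boundary of such a sector. As $Z\subset K\cup\Gamma$, it agrees with $g$ on $Z$. By (2), the Alexander isotopy fixes $K$, so $h_g\in G$.

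After this step, $Z=K\cup\Gamma$.

**Step 5: the triangles.** Let $\sigma\not\subset Z$ be a triangle. The connected set $g(\operatorname{int}\sigma)$ misses $\partial\sigma$ and, for $g$ near $\iota$, meets $\operatorname{int}\sigma$. Hence $g(\sigma)\subset\sigma$. Since $g$ fixes $\partial\sigma$, the no-retraction theorem gives $g(\sigma)=\sigma$. Put $h_g=g$ on $\sigma$. As $K\cap\sigma\subset\partial\sigma$, the Alexander trick shows that $h_g\in G$.

We have reached $Z=X$. By transitivity $K\rightsquigarrow X$, and the theorem is proved. ∎

## 4. The bundle theorem

Yagasaki's bundle theorem [Y1, Corollary 1.1] follows by the usual argument.

**Corollary.** *Let $U$ be an open neighborhood of $X$, and let $\mathcal G=\mathcal H_{K\cup(M\setminus U)}(M)_0$. Restriction to $X$ makes $\mathcal G$ a principal bundle over the component of the inclusion in $\mathcal E_K(X,U)^*$, with group $\mathcal G\cap\mathcal H_X(M)$.*

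*Proof.* By the theorem, all orbits of $\mathcal G$ in $\mathcal E_K(X,U)^*$ are open, hence also closed. The orbit of the inclusion is connected, so it is the component of the inclusion. Near $f=k|_X$, with $k\in\mathcal G$, the map $(g,h)\mapsto\varphi(g)kh$ is an equivariant local trivialization. Its inverse is $m\mapsto\big(m|_X,\ k^{-1}\varphi(m|_X)^{-1}m\big)$. ∎

The application to $(s,\Sigma,\sigma)$-manifolds in [Y1, §4] combines the extension theorem with results from infinite-dimensional topology. That deduction is unchanged, and we do not repeat it.
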